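\documentclass[aps,reprint,twocolumn,floatfix,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\trh{T_{\rm RH}}
\def\cN{{\cal N}}
\def\smax{\sigma_{\rm max}}

\begin{document}

\title{Counterterm-Independent Limits on Radiative Corrections to Starobinsky Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fermion loop generated by a Yukawa coupling $y$ of the Starobinsky inflaton has been used to obtain the \textit{Planck} limits $y<4.5\times10^{-4}$ and $\trh<2\times10^{11}$~GeV. These assume that the quadratic, cubic and quartic counterterms in the potential vanish at the Planck scale. We derive limits analytically without this assumption. For non-negative counterterms of any size, the constraint is almost unchanged: $y<5\times10^{-4}$. For negative counterterms it fails: a quartic term of loop size makes $y=2.2\times10^{-3}$ and $\trh=1.4\times10^{12}$~GeV compatible with both \textit{Planck} and ACT DR6. However, no choice of counterterms can hide an arbitrarily large coupling, because the part of the loop that they cannot cancel always steepens the potential after horizon exit. This leads to a closed-form upper bound on $y$ in terms of CMB observables and the number of $e$-folds. For arbitrary counterterms, \textit{Planck} data require $y<8.3\times10^{-3}$ in high-scale inflation, and $\trh<10^{13}$~GeV for perturbative reheating through this coupling. An explicit model shows that these limits are optimal to within factors of $1.4$ and $3$. They also apply to every renormalizable inflaton potential.
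\end{abstract}

\maketitle

\section{Introduction}

Measurements of the cosmic microwave background (CMB) are now precise enough to probe small deformations of the Starobinsky potential~\cite{Staro},
\beq
U(\phi)=V_0\left(1-e^{-b\phi}\right)^2,\qquad b=\sqrt{2/3}\,,
\label{tree}
\eeq
where we set $M_P=2.435\times10^{18}$~GeV to unity. The tree-level prediction for the scalar tilt agrees with the \textit{Planck} value~\cite{Planck}
\beq
n_s=0.9649\pm0.0042\,,
\label{nsP}
\eeq
but lies below the result from ACT DR6 combined with \textit{Planck}, lensing and DESI data~\cite{ACT},
\beq
n_s=0.9752\pm0.0030\,.
\label{nsA}
\eeq
The tensor-to-scalar ratio is limited to $r<0.036$~\cite{BK}.

The fields into which the inflaton decays deform (\ref{tree}) at one loop~\cite{CW}. Ellis, Gherghetta, Kaneta, Ke and Olive~\cite{EGKKO} computed the renormalization-group (RG) improved potential for a Yukawa coupling to a light Majorana fermion. They found that (\ref{nsP}) requires
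\beq
y<4.5\times10^{-4},\qquad \trh<2\times10^{11}~{\rm GeV},
\label{old}
\eeq
while (\ref{nsA}) selects $3.8\times10^{-4}<y<5.6\times10^{-4}$. Their analysis has since been extended to supergravity~\cite{sugra1}, and (\ref{old}) has been used to constrain grand unified theories~\cite{sugra2}. Loop effects in related plateau models were studied in~\cite{plateau}.

The limits (\ref{old}) rest on a boundary condition: the polynomial terms in the potential vanish at $\mu_0=M_P$ in the $\overline{\rm MS}$ scheme. These terms are free parameters of the effective theory, and the quartic one is needed to renormalize the loop. The result depends on them, as can already be seen in~\cite{EGKKO}, where a second prescription gives $y<7.6\times10^{-4}$. Other limits on inflaton couplings require the loop to be smaller than the tree-level potential~\cite{DX}, which is a naturalness condition. The question we address is what the data exclude when neither assumption is made.

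Several earlier observations are relevant. Fermion loops can turn monomial potentials into viable hilltop models~\cite{SS}. Curvature-dependent loop corrections cannot be subtracted completely~\cite{MW}, although the effect used here is a different one and is present in flat space. The duration of inflation is known to constrain higher derivatives of the potential~\cite{EP}. We are not aware of an earlier bound on $y$ that holds for all values of the counterterms.

We collect the necessary formulae in Section~\ref{sec:setup}. In Section~\ref{sec:pos} we extend the limit on $y$ in (\ref{old}) to all non-negative counterterms, at a cost of 11\%. Our main result is derived in Section~\ref{sec:main}. For counterterms of any size and sign,
\beq
y^4<144\pi^4A_s\left[\frac{8}{\cN^3}+4\left(\frac q3\right)^{3/2}\right].
\label{main}
\eeq
Here $A_s$ is the scalar amplitude, $\cN$ is the number of $e$-folds less a small correction, and $q$ is about one quarter of the upper limit on the running of $n_s$. With \textit{Planck} data we obtain $y<8.3\times10^{-3}$ for $\cN\ge50$, and $\trh<10^{13}$~GeV.

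These numbers are larger than those in (\ref{old}), and they have to be. In Section~\ref{sec:ex} we construct models that satisfy the same CMB constraints with $y=2.2\times10^{-3}$ and with $y>6\times10^{-3}$. Other potentials and couplings are discussed in Section~\ref{sec:other}, and we conclude in Section~\ref{sec:sum}. All numbers follow from direct evaluation of the displayed formulae.

\section{Starobinsky Inflation at One Loop}
\label{sec:setup}

As in~\cite{EGKKO}, we consider a canonical inflaton in the Einstein frame, coupled by $y\phi\bar{f^c}f/2$ to a Majorana fermion with no bare mass. With all couplings defined at $\mu=M_P$, the one-loop potential is
\begin{align}
V={}&U+a_2\phi^2+a_3\phi^3+\lambda\phi^4\nonumber\\
&+c\,\phi^4\left(\ln\frac1{y\phi}+\frac34\right),\qquad c=\frac{y^4}{16\pi^2}\,.
\label{V}
\end{align}
The constant and linear terms are fixed by $V(0)=V'(0)=0$, so that the vacuum has zero energy and the fermion is massless there. We allow any $V_0\ge0$.

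The RG-improved potential of~\cite{EGKKO} is (\ref{V}) with $a_2=a_3=\lambda=0$, up to relative corrections of order $y^2/16\pi^2$ times a logarithm. We neglect these, together with curvature corrections to the loop, which are suppressed by $H^2/y^2\phi^2$. Imposing the same boundary condition at another scale $\mu_0$ corresponds to
\beq
\lambda=c\ln(\mu_0/M_P)\,.
\label{mu0}
\eeq

At the field value $\phi_*>0$ where the pivot scale $k_*=0.05~{\rm Mpc}^{-1}$ leaves the horizon, we define $v=V'/V>0$, $\eta=V''/V$ and $\xi^2=V'V'''/V^2$. At leading order in slow roll,
\begin{align}
V_*&=12\pi^2A_sv^2, & r&=8v^2,\nonumber\\
n_s&=1-3v^2+2\eta, & \alpha_s&=8v^2\eta-6v^4-2\xi^2,
\label{obs}
\end{align}
where $A_s=2.1\times10^{-9}$ and $\alpha_s=dn_s/d\ln k$. The measured running is $\alpha_s=-0.0045\pm0.0067$ for \textit{Planck}~\cite{Planck} and $0.0062\pm0.0052$ when ACT is included~\cite{ACT}.

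We require $n_s$ and $\alpha_s$ each to lie within its $2\sigma$ range, and $r\le0.036$. For either data set (\ref{obs}) then gives $\eta<0$, and
\beq
-\frac{\xi^2}2=\frac{\alpha_s}4+\frac{r(1-n_s)}8-\frac{3r^2}{128}\le q\,,
\label{q}
\eeq
with $q=2.4\times10^{-3}$ for \textit{Planck} and $q=4.3\times10^{-3}$ for ACT.

For perturbative decay to the fermion we use the relation $g\pi^2\trh^4/30=3y^4m_\phi^2/1600\pi^2$ of~\cite{EGKKO}, with $g=427/4$ and $m_\phi^2=V''(0)$. It gives
\beq
\trh=0.0482\,y\sqrt{m_\phi M_P}\,.
\label{TRH}
\eeq
For matter-like oscillations, the required number of $e$-folds is~\cite{LL,EGKKO}
\beq
N_*=61.10+\frac14\ln\frac{V_*^2}{\rho_{\rm end}}+\frac1{12}\ln\frac{\rho_{\rm RH}}{\rho_{\rm end}}\,,
\label{Nreq}
\eeq
where $\rho_{\rm end}$ and $\rho_{\rm RH}$ are the energy densities at the end of inflation and at reheating. In the slow-roll approximation, the number supplied by the potential is at most
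\beq
I=\int_0^{\phi_*}\frac{V}{V'}\,d\phi\,.
\label{I}
\eeq
We write $x=\phi/\phi_*$ and $t=1-x$ throughout.

\section{One-Loop Corrections with Non-Negative Counterterms}
\label{sec:pos}

We begin with the case $a_2,a_3,\lambda\ge0$. In this section we follow~\cite{EGKKO} in counting $e$-folds in the slow-roll approximation. We take $N_*\ge52.5$, since $N_*\simeq53$ at the limit (\ref{old}), and assume a sub-Planckian fermion mass, $y\phi_*\le1/2$. We suppose that $y\ge y_1=5\times10^{-4}$ and show that $n_s$ is then too large.

Let $D=V-U$, $c_1=y_1^4/16\pi^2$ and $\Lambda=\ln(1/y_1\phi)$. On $(0,\phi_*]$, each term of $D'/\phi$ is non-decreasing and each term of $D'/\phi^3$ is non-increasing. In particular, $0\le D\le\phi D'/2$. Since $y^4\ln(1/y\phi)$ increases with $y$ in this range,
\beq
D'\ge c_1\phi^3(4\Lambda+2),\qquad \phi D''-D'\ge8c_1\phi^3\Lambda\,.
\label{Dineq}
\eeq

At the pivot we define $f=D'/V'$ and $X=e^{b\phi_*}$. Then $(1-f)v\le U'/U=2b/(X-1)\equiv v_0$. Combining this with (\ref{obs}) and the first inequality in (\ref{Dineq}) gives
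\beq
\frac{f}{(1-f)^3}\ge\frac{k_1\phi_*^3(4\Lambda_*+2)}{v_0^3}\,,
\label{fbound}
\eeq
where $k_1=c_1/12\pi^2A_s=1.591\times10^{-9}$. The right-hand side increases with $\phi_*$.

A second relation comes from the $e$-folds. Below the pivot $D'\ge x^3D'_*$ and $U'\le e^{b\phi_*t}U'_*$, so that $D'/V'\ge fx^3e^{-b\phi_*t}$. With $h=U/U'=(e^{b\phi}-1)/2b\ge\phi/2$, we obtain
\beq
\frac V{V'}\le h-fx^3e^{-b\phi_*t}\left(h-\frac\phi2\right).
\eeq
Integration gives
\begin{align}
N_*&\le\tfrac34(X-1-\ln X)-fX\Delta\,,\label{Nbound}\\
\Delta&=\frac{3}{4X^2\ln^3X}\int_0^{\ln X}(e^u-1-u)\,u^3e^u\,du\,.\nonumber
\end{align}
The substitution $u\to\ln X-u$ shows that $\Delta$ increases with $X$. Using only $f\ge0$, (\ref{Nbound}) requires $X>75.3$, and hence $\Delta>0.244$. Applying (\ref{fbound}) and (\ref{Nbound}) alternately, we find $f>0.245$, then $X>81.9$, then $f>0.28$, and finally $X>82.9$.

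We now turn to the tilt. If $\phi_*\ge7$, then $D''\ge0$ gives $1-n_s\le3v^2+2bv_0<0.023$. Otherwise we use the second inequality in (\ref{Dineq}):
\begin{align}
1-n_s\le{}&3v^2-\frac{2v}{\phi_*}-\frac{16k_1\phi_*^2\Lambda_*}{v^2}\nonumber\\
&+2v_0\left[b\,\frac{X-2}{X-1}+\frac1{\phi_*}\right].
\label{nsbound}
\end{align}
For $5.4\le\phi_*\le7$ and $v^2\le0.0045$, the right-hand side decreases with $\phi_*$. Indeed, the only increasing term has slope $2v/\phi_*^2<0.005$, and the last term has slope below $-0.007$.

For $v\le0.032$ we may therefore set $X=82.9$. The result increases with $v$, and equals $0.0265$ at $v=0.032$. For $v\ge0.032$ we have $f\ge1-v_0/v>0.376$, so (\ref{Nbound}) allows us to set $X=85.9$. The result again increases with $v$, and equals $0.0260$ at $v^2=0.0045$.

In every case $n_s>0.9733$, which is above the \textit{Planck} range. We conclude that
\beq
y<5\times10^{-4}\qquad\text{for all } a_2,a_3,\lambda\ge0\,.
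\label{cone}
\eeq
This region contains the point studied in~\cite{EGKKO}, so (\ref{cone}) cannot be lowered by more than 10\%.

\section{One-Loop Corrections with Arbitrary Counterterms}
\label{sec:main}

We now let $a_2$, $a_3$ and $\lambda$ take any real values, and place no restriction on $\phi_*$. The counterterms can then adjust the first three derivatives of $V$ at the pivot, so a limit must use the potential between the pivot and the vacuum.

\subsection{Expansion of the slope about the pivot}

The useful quantity is $W=V'/\phi$, to which the counterterms contribute a polynomial of degree two. We define
\beq
w(t)=\frac{W(\phi)}{W(\phi_*)}\,,\qquad L=\frac{\phi_*}{v}\,,
\eeq
so that $W(\phi_*)=V_*/L$. The first three terms in the expansion $w=1+w_1t+w_2t^2+Q(t)$ are fixed by $L$ and the observables:
\beq
w_1=1-\eta L\,,\qquad w_2=1-\eta L+\tfrac12\xi^2L^2 .
\label{w12}
\eeq
The remainder $Q$ contains the powers $t^k$ with $k\ge3$. It comes only from the loop and from $U$.

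The non-polynomial part of the loop contribution to $W$ is $-4c\phi_*^2x^2\ln x$. It contributes $\sigma L^3G(t)$ to $Q$, where
\begin{align}
\sigma&=\frac{c}{9\pi^2A_s}=\frac{y^4}{144\pi^4A_s}\,,\label{sigma}\\
G&=-3x^2\ln x-3t+\tfrac92t^2=\sum_{k\ge3}\frac{6\,t^k}{k(k-1)(k-2)}\,.\nonumber
\end{align}
The Starobinsky contribution can be written as
\beq
\frac{U'}{\phi}=2bV_0\int_b^{2b}e^{-s\phi_*}\,e^{s\phi_*t}\,ds\,.
\label{laplace}
\eeq
Its part of $Q$ is therefore a superposition, with non-negative weights, of the functions
\beq
E_z(t)=\sum_{k\ge3}\frac{(zt)^k}{k!}\,,\qquad 0<z\le Z\equiv2b\phi_*\,.
\eeq

Thus the two contributions have the same sign at every order in $t$, and cannot cancel for any $V_0\ge0$. Using $\eta<0$ and (\ref{q}), and writing $P=1+t+t^2$, we obtain
\beq
w\ge P-qL^2t^2+\sigma L^3G(t)\,,\qquad 0\le t\le1\,.
\label{wlow}
\eeq

We will need the bounds
\beq
t^3\le G\le\tfrac32t^3,\qquad G\ge\tfrac12t^3P\,.
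\label{Gineq}
\eeq
The first two hold because $G/t^3$ increases from $1$ to $3/2$. For the third, the derivative of $2G/t^3-P$ is convex, and equals $-1/2$ at $t=0$ and $0$ at $t=1$. Hence $2G/t^3-P$ decreases to its value at $t=1$, which is zero.

\subsection{The potential near its minimum}

Since $V'$ vanishes at the origin, the integral (\ref{I}) also requires an upper bound on $V$ there. In this subsection we assume that $w\ge0$ on $[0,1]$. We write $\langle w\rangle=\int_0^1(1-t)w\,dt$, so that
\beq
V_*=W(\phi_*)\,\phi_*^2\,\langle w\rangle\,.
\label{sumrule}
\eeq

As $w_1>0$ and $Q/t^2$ is increasing, $w(t)$ is at most the larger of $1+w_1$ and $w(1)$, and hence at most their sum. By direct substitution,
\begin{align}
1+w_1+w(1)&=4w(\tfrac12)-2+A[Q]\,,\nonumber\\
\langle w\rangle&=\tfrac13w(\tfrac12)+\tfrac16+B[Q]\,,
\label{ident}
\end{align}
where $A[Q]=Q(1)-4Q(\frac12)$ and $B[Q]=\langle Q\rangle-\frac13Q(\frac12)$.

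For the loop, $\langle G\rangle=1/16$ and $G(\frac12)=0.14486$, so that $A[G]=0.9206$ is less than $65B[G]=0.9239$. For the Starobinsky part, the coefficient of $z^k/k!$ in $(65+z^2)B[E_z]-A[E_z]$ is
\beq
\frac{65}{(k+1)(k+2)}-\frac{4k(k-1)+53}{3\cdot2^k}\,,\qquad k\ge3\,.
\eeq
This is positive if $195\cdot2^k>(k+1)(k+2)(4k^2-4k+53)$. For $k=3$ the condition reads $1560>1540$. It then holds for all larger $k$, because each step multiplies the right-hand side by less than $\frac32\cdot\frac43=2$.

Since $A[E_z]\ge0$, we also have $B[E_z]\ge0$, and so $A[Q]\le(65+Z^2)B[Q]$. It follows from (\ref{ident}) that $w(t)\le(65+Z^2)\langle w\rangle$. By (\ref{sumrule}), this means
\beq
W(\phi)\le V_*\left(\frac{65}{\phi_*^2}+\frac83\right),\qquad 0\le\phi\le\phi_*\,.
\label{Wmax}
\eeq
Integrating $V'=\phi W$, and using also $V\le V_*$, we find
\beq
\frac{V}{xV_*}\le F\equiv\min\left(\frac1x,Mx\right),\quad M=\frac{65}2+\frac{rL^2}6\,.
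\label{F}
\eeq

\subsection{The number of $e$-folds}

With arbitrary counterterms, slow roll might fail well before inflation ends. We therefore compare $N_*$ with $I$ using the exact background equation. In terms of $u=-d\phi/dN$, it reads
\beq
\frac{du}{dN}=\left(3-\frac{u^2}2\right)\left(\frac{V'}V-u\right).
\eeq
If $V'>0$ on $(0,\phi_*]$, then $u$ stays positive. Inflation ends when $u^2=2$. This occurs before the field reaches the origin, where $V=0$ implies $u^2=6$.

Applying $1-p\le1/p-1$ to $p=uV/V'$, we have
\beq
dN-\frac V{V'}|d\phi|=(1-p)\,dN\le\frac{du}{u(3-u^2/2)}\,.
\eeq
Integration from $u^2=r/8$ to $u^2=2$ gives $N_*-I<\frac16\ln(24/r)$. Therefore
\beq
I>\cN\equiv\min\left(60,\;N_*-\frac16\ln\frac{24}r\right).
\label{calN}
\eeq
The correction is $1.5$ $e$-folds for $r=0.003$. The cap at 60 serves only to fix the constants below.

\subsection{Limit on the Yukawa coupling}
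\label{sec:y}

We define
\beq
\smax=\frac8{\cN^3}+\sigma_q\,,\qquad\sigma_q=4\left(\frac q3\right)^{3/2},
\eeq
and show that $\sigma\ge\smax$ contradicts (\ref{calN}).

The inequality of arithmetic and geometric means gives $qL^2t^2\le\frac14+\sigma_qL^3t^3$. If $\sigma\ge\smax$, then (\ref{wlow}) and (\ref{Gineq}) imply
\beq
w\ge\frac34P+\frac{8L^3}{\cN^3}G\ge\frac34P\,(1+\ell^3t^3)\,,
\label{wlow2}
\eeq
where $\ell=(16/3)^{1/3}L/\cN$. In particular $V'>0$, so the two previous subsections apply, and
\begin{align}
I&=L\int_0^1\frac{V}{xV_*}\frac{dt}{w}\le\frac{4L}{3\ell}\,J\,,\label{IJ}\\
J&=\ell\int_0^1\frac{F\,dt}{P\,(1+\ell^3t^3)}\,.\nonumber
\end{align}

It remains to bound $J$ for all $\ell>0$. We use $F/P\le1/(1-t^3)$ and the identity
\beq
\frac{1+\ell^3}{1+\ell^3t^3}=1+\frac{\ell^3(1-t^3)}{1+\ell^3t^3}
\eeq
to obtain
\beq
(1+\ell^3)J\le\ell\int_0^1\frac FP\,dt+\ell^3\int_0^\ell\frac{ds}{1+s^3}\,.
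\label{Jsplit}
\eeq

In the first integral we write $1/P=\frac13+x(2+t)/3P$ and use $xF\le1$. Since $\int_0^1F\,dt=\frac12(1+\ln M)$ and $\int_0^1(2+t)\,dt/P=\frac12\ln3+\pi/(2\sqrt3)$,
\beq
\int_0^1\frac FP\,dt\le\frac{1+\ln M}6+0.486\,.
\label{FP}
\eeq
For $r\le0.036$ and $\cN\le60$ we have $M\le32.5+7.1\ell^2$. The tangent inequality $\ln M\le3+e^{-4}M$ then shows that (\ref{FP}) is at most $1.252+0.022\ell^2$.

The second integral, extended to infinity, equals $J_0=2\pi/(3\sqrt3)=1.2092$. The part beyond $\ell$ is at least $\ell/[2(1+\ell^3)]$, because $s^3/(1+s^3)$ increases. As $\ell/(1+\ell^3)<0.53$, the second term in (\ref{Jsplit}) is at most $J_0\ell^3-\ell/2+0.265$.

Adding the two terms gives
\beq
J\le J_0+\frac{0.752\,\ell+0.022\,\ell^3-0.944}{1+\ell^3}<J_0+0.1\,,
\eeq
where the last step follows from $0.752\,\ell-0.078\,\ell^3<0.9$. Thus $J<1.31$, and (\ref{IJ}) becomes
\beq
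I<1.31\,(4/9)^{1/3}\,\cN<\cN\,,
\label{contra}
\eeq
contradicting (\ref{calN}). Hence $\sigma<\smax$, which is the bound (\ref{main}).

To evaluate it, we use (\ref{Nreq}) with $\rho_{\rm end}\le V_*$:
\beq
N_*-\frac16\ln\frac{24}r\ge53.08+\frac13\ln\frac{r\,\trh}{10^{12}~{\rm GeV}}\,.
\label{Nlow}
\eeq
Thus $\cN\ge50$ whenever $r\,\trh\ge10^8$~GeV, which is what we mean by high-scale inflation. This includes the Starobinsky model at the limit (\ref{old}). Then $\smax<1.55\times10^{-4}$ for \textit{Planck} and $\smax<2.82\times10^{-4}$ for ACT, and
\beq
y<\begin{cases}8.3\times10^{-3}&(\textit{Planck}),\\ 9.6\times10^{-3}&({\rm ACT}),\end{cases}
\label{ylim}
\eeq
for all $a_2$, $a_3$, $\lambda$ and $V_0\ge0$. The dependence on the scale of inflation is mild: for $\cN=25$, \textit{Planck} gives $y<1.2\times10^{-2}$.

\subsection{Limit on the reheating temperature}

The temperature (\ref{TRH}) also depends on $m_\phi$, which is no longer fixed by $A_s$. We bound it in two ways, assuming that there is no barrier between the pivot and the vacuum, i.e., $V'\ge0$. First, $m_\phi^2=W(0)$, so (\ref{Wmax}) gives
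\beq
m_\phi^2\le12\pi^2A_s\left(\frac{65}{L^2}+\frac r3\right).
\label{m1}
\eeq

The second bound is useful at small $L$. The function $R=w-P+qL^2t^2$ is a non-negative combination of $t$, $t^2$, $G$ and the $E_z$. Let ${\cal E}(Z)=6E_Z(1)/Z^3$, which increases from $1$. By (\ref{Gineq}), each of these functions, divided by its value at $t=1$, is at least $2G/3{\cal E}$. Thus (\ref{wlow}) also holds with $\sigma L^3$ replaced by $2R(1)/3{\cal E}$. The argument of Section~\ref{sec:y} then gives $R(1)<\frac32{\cal E}\smax L^3$. Since $m_\phi^2=V_*w(1)/L$,
\beq
m_\phi^2<V_*\left(\frac3L+\frac32\,{\cal E}(Z)\,\smax L^2\right).
\label{m2}
\eeq
Values $L\le10$ are excluded, as they would give $w\ge0.85P$ and, by (\ref{FP}), $I<15$.

We use (\ref{m1}) for $L^2\ge3000$. For smaller $L$ we use (\ref{m2}), with $Z^2=rL^2/3\le36$, ${\cal E}(6)=10.51$ and $V_*\le1.12\times10^{-9}$. For $\cN\ge50$ the result is $m_\phi^2<8.6\times10^{-9}$ for \textit{Planck} and $m_\phi^2<1.6\times10^{-8}$ for ACT. Together with (\ref{TRH}) and (\ref{ylim}), this gives
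\beq
\trh<\begin{cases}1.0\times10^{13}~{\rm GeV}&(\textit{Planck}),\\ 1.3\times10^{13}~{\rm GeV}&({\rm ACT}).\end{cases}
\label{Tlim}
\eeq

The condition $\cN\ge50$ can be dropped here. By (\ref{Nlow}), a model with $\cN<50$ that violated (\ref{Tlim}) would have $r<10^{-5}$. On the other hand, $\rho_{\rm RH}\le V_*$ would require $r>3\times10^{-13}$, so that $\cN>44$. This raises $\smax$ by less than 20\%. Dividing the range at $L^2=10^4$, (\ref{m1}) and (\ref{m2}) now give $m_\phi^2<1.7\times10^{-9}$. The product $y^4m_\phi^2$ is therefore below its previous limit, and no such model exists.

\section{Models with Large Yukawa Couplings}
\label{sec:ex}

We now show that much of the range between (\ref{old}) and (\ref{ylim}) is populated. We count $e$-folds in the slow-roll approximation, as in~\cite{EGKKO}.

\subsection{A lower matching scale}

We first keep $a_2=a_3=0$ and change only $\lambda$, taking
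\beq
\frac V{V_0}=\left(1-e^{-b\phi}\right)^2+1.8\times10^{-4}\phi^4\left(\ln\frac{9.3}\phi+\frac14\right).
\label{exA}
\eeq
At $\phi_*=7.0$, the values of $V$, $V'$, $V''$ and $V'''$ in units of $V_0$ are $1.2243$, $0.07552$, $-0.00957$ and $-0.01307$. Then (\ref{obs}) gives
\beq
n_s=0.9729,\qquad r=0.030,\qquad\alpha_s=0.0010\,,
\eeq
within the $2\sigma$ ranges of both \textit{Planck} and ACT. The amplitude fixes $V_0=7.73\times10^{-10}$. Hence $c=1.39\times10^{-13}$, $m_\phi=3.2\times10^{-5}$, and
\beq
y=2.2\times10^{-3},\qquad\trh=1.4\times10^{12}~{\rm GeV}.
\eeq

We must check that $\phi_*$ is the pivot. At $\phi=1,2,\dots,7$, the ratio $V/V'$ equals $0.771$, $2.458$, $5.669$, $9.872$, $12.836$, $14.279$ and $16.210$. Simpson's rule gives $53.5$ $e$-folds, and the interval from $\phi_{\rm end}\simeq0.6$ to $1$ adds $0.2$. With $\rho_{\rm end}=\frac32V(\phi_{\rm end})$, (\ref{Nreq}) requires $N_*=53.7$, in agreement.

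Comparing (\ref{exA}) with (\ref{V}), we find $\lambda=-4.4\,y^4/16\pi^2$, which is of loop size. By (\ref{mu0}), this is the model of~\cite{EGKKO} with its boundary condition imposed at $\mu_0=3\times10^{16}$~GeV. The potential has a maximum near $\phi=9.3$, and the field must start below it, as in the hilltop solutions of~\cite{SS}. The example shows that neither (\ref{old}) nor the ACT window for $y$ survives a change of matching scale.

\subsection{Approaching the general limit}

To test how close (\ref{ylim}) is to optimal, we take $V_0\to0$ and choose the counterterms so that
\begin{align}
\eta&=-0.009, & \xi^2&=-0.0044,\nonumber\\
L&=110, & \sigma&=4.4\times10^{-5}.
\end{align}
This corresponds to $y=6.0\times10^{-3}$ and
\beq
w=1+1.99\,t-24.63\,t^2+58.564\,G(t)>0\,.
\eeq
Equation (\ref{sumrule}) gives $v^{-2}=L\langle w\rangle=268.3$, so that $\phi_*^2=45.09$ and
\beq
n_s=0.9708,\qquad r=0.030,\qquad\alpha_s=0.0084\,.
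\eeq
Each is within the allowed range for both data sets. We also find $m_\phi=2.4\times10^{-5}$ and $\trh=3.4\times10^{12}$~GeV.

At $t=0.35$, $0.5$ and $0.7$, the ratio $V/V_*$ equals $0.8798$, $0.7897$ and $0.5097$. By the Cauchy-Schwarz inequality, an interval $\Delta\phi$ supplies at least $(\Delta\phi)^2/\Delta\ln V$ $e$-folds. The three intervals together supply more than $56$, whereas (\ref{Nreq}) requires $N_*\simeq54$.

We now increase $\sigma$ at fixed $v$, $\eta$ and $\xi^2$, which leaves the observables unchanged. The value of $L$ follows from
\beq
\frac1{v^2}=\frac{3L}4-\frac{\eta L^2}4+\frac{\xi^2L^3}{24}+\frac{\sigma L^4}{16}
\eeq
and decreases continuously. At fixed $Lt$ the function $w$ increases, so $V'$ stays positive. The mass, given by $m_\phi^2/V_*=24/(vL)^2-15/L+4\eta-\xi^2L/2$, also increases. By (\ref{contra}), the number of $e$-folds eventually falls below the required value, so the two agree at some intermediate $\sigma$.

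There is therefore an allowed model with
\beq
y>6\times10^{-3},\qquad\trh>3.4\times10^{12}~{\rm GeV}.
\eeq
With these inputs, the \textit{Planck} limits (\ref{ylim}) and (\ref{Tlim}) cannot be improved by more than factors of $1.4$ and $3$.

\section{Other Potentials and Couplings}
\label{sec:other}

Section~\ref{sec:main} used only the positive representation (\ref{laplace}) and $Z^2\le8\phi_*^2/3$. Its limits therefore hold unchanged for $0<b\le\sqrt{2/3}$, i.e., for the E-model $\alpha$-attractors~\cite{KLR} with $\alpha\ge1$. Since $V_0=0$ is allowed, they also hold for every renormalizable inflaton potential, including those of~\cite{DX}. For $n_f$ Majorana fermions, $y^4$ is replaced by $\sum_iy_i^4$ in (\ref{main}). The decay rate is proportional to $\sum_iy_i^2\le(n_f\sum_iy_i^4)^{1/2}$, so (\ref{Tlim}) is multiplied by at most $n_f^{1/4}$.

The situation is different for a coupling $\frac12\kappa\phi s^2$ to a light scalar, for which~\cite{EGKKO} found $\kappa\le4\times10^{12}$~GeV. The loop contributes $(\kappa^2/32\pi^2)\ln x$ to $W$. Counterterms can cancel its expansion through order $t^2$, leaving
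\beq
\Delta W=-\frac{\kappa^2}{32\pi^2}\sum_{k\ge3}\frac{t^k}k\,,\qquad|\Delta V'|\le\frac{\kappa^2\phi_*t^3}{96\pi^2}\,.
\eeq
This remainder has the opposite sign to the fermionic one, and it is small. For $0.6\le\phi\le\phi_*=5.3$ we find $|\Delta V'/U'|<0.014\,\kappa^2/m^2$ and $|\Delta V/U|<0.026\,\kappa^2/m^2$, where $m^2=4V_0/3$. The first three derivatives at the pivot are unchanged. Even $\kappa=m\simeq3\times10^{13}$~GeV then changes the number of $e$-folds by less than 3\%, and $n_s$ by about $10^{-3}$ at most. The limit on $\kappa$ thus also depends on the boundary condition.

This sign difference marks the scope of our results. They are one-loop statements about a single minimally coupled inflaton. They do not apply if bosonic loops cancel the fermionic logarithm, as in supersymmetry, or if operators of dimension greater than four are tuned against it.

\section{Summary and Conclusions}
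\label{sec:sum}

We have determined how the CMB limit on the Yukawa coupling of the Starobinsky inflaton depends on the counterterms in its potential. The limit of~\cite{EGKKO}, derived for vanishing counterterms at $M_P$, extends to all non-negative values in the form $y<5\times10^{-4}$. It does not extend to negative values. Lowering the matching scale to $3\times10^{16}$~GeV allows $y=2.2\times10^{-3}$ and $\trh=1.4\times10^{12}$~GeV.

A limit nevertheless survives for every choice of counterterms. Beyond second order about the pivot, the fermion loop and the Starobinsky potential contribute to $V'/\phi$ with the same sign, and the counterterms do not contribute. Too large a coupling therefore ends inflation too soon. The resulting inequality (\ref{main}) gives $y<8.3\times10^{-3}$ for high-scale inflation and $\trh<10^{13}$~GeV with \textit{Planck} data. With ACT the limits are $9.6\times10^{-3}$ and $1.3\times10^{13}$~GeV. We have not determined the exact maximum of $y$, which for \textit{Planck} lies between $6\times10^{-3}$ and $8.3\times10^{-3}$.

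Both of our examples with large couplings have $r\simeq0.03$ and positive running, whereas the tree-level model has $r\simeq0.0035$ and negative running. Improved measurements of either quantity will test them, and a tighter upper limit on $\alpha_s$ will strengthen (\ref{main}) directly.

\end{document}
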